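# Additive power operations and intransitive subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, Bonventre, Guillou, and Stapleton constructed a Mackey ideal $\underline J$ modulo which the $m$th power operation of an $H_\infty$-ring $G$-spectrum, or of a $G_\infty$-ring global spectrum, is a map of Green functors. We give a short proof of their theorem in its general form for $G\times\Sigma_m$-Green functors, including the explicit generators of $\underline J$. The key is that $\underline J$ is the transfer ideal of the subgroups of $G\times\Sigma_m$ that meet $\Sigma_m$ in an intransitive group. We also show that $\underline J$ need not be the smallest ideal with this property, and we prove two forms of minimality that do hold.

## 1. Introduction

The Steenrod operations and the Adams operations come from the same recipe. One starts with a multiplicative operation
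$$P_m\colon E^0(X)\longrightarrow E^0(X\times B\Sigma_m)$$
and makes it additive by killing the ideal $I_{\mathrm{Tr}}$ of transfers from the proper subgroups $\Sigma_i\times\Sigma_j$ [BMMS, VIII.1]. In a $G$-equivariant cohomology theory there are also transfers between subgroups of $G$, and $P_m/I_{\mathrm{Tr}}$ need not respect them. For example, the Adams operation $\psi^2$ does not commute with induction from the trivial group to $C_2$.

Bonventre, Guillou, and Stapleton [BGS] repair this by enlarging $I_{\mathrm{Tr}}$ to an ideal $\underline J$. When $m=p$ is prime, they add the transfers from the graphs of those homomorphisms $S\to\Sigma_p$, for $S\le G$, that have transitive image.

Their general results are algebraic. A $G\times\Sigma_m$-Green functor $\underline R$ determines two $G$-Green functors,
$$\underline R{\downarrow}(A)=\underline R(A\times\Sigma_m)\qquad\text{and}\qquad \underline R{\uparrow}(A)=\underline R(A),$$
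where $\Sigma_m$ acts trivially on the finite $G$-set $A$. These play the roles of $\underline E^0(X)$ and $\underline E^0(X\times B\Sigma_m)$. The ideals $\underline I_{\mathrm{Tr}}(G/L)\subseteq\underline J(G/L)$ of $\underline R{\uparrow}(G/L)$ are recalled in Definition 3.1. Our goal is a short proof of the following two theorems of [BGS, §3].

**Theorem A.** *For every $G\times\Sigma_m$-Green functor $\underline R$, the ideals $\underline J(G/L)$ form a Mackey ideal of $\underline R{\uparrow}$. Moreover, $\underline J(G/L)$ is generated by $\underline I_{\mathrm{Tr}}(G/L)$ and the transfers from the subgroups*
$$(\Sigma_q)^n\rtimes\Gamma(a_{S/K})\le L\times\Sigma_m,\qquad K<S\le L,\quad n=[S:K],\quad m=nq.$$
*Here $\Gamma(a_{S/K})\le S\times\Sigma_n$ is the graph of the action of $S$ on $S/K$.*

**Theorem B.** *If $\underline R$ has an $m$th total power operation, then*
$$P_m/\underline J\colon \underline R{\downarrow}\longrightarrow \underline R{\uparrow}/\underline J$$
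*is a map of $G$-Green functors. This applies to the cohomology of any $G$-space with coefficients in an $H_\infty$-ring $G$-spectrum, and to the coefficients of any $G_\infty$-ring global spectrum.*

The hard step in [BGS] is to show that $\underline J$ is closed under restriction. The authors sort the stabilizers of points of $(G/H)^m$ by their *projections* to $\Sigma_m$ and determine which ones occur with transitive projection. They then decompose a pullback into orbits and realize each new stabilizer of this kind as the stabilizer of another tuple.

We use the *intersection* with $\Sigma_m$ instead. A transitive group of permutations fixes only constant tuples. This suggests killing the transfers from every subgroup $\Lambda\le G\times\Sigma_m$ for which $\Lambda\cap\Sigma_m$ is intransitive. The condition passes to subgroups and conjugates, so these transfers form a Mackey ideal for formal reasons. One paragraph of group theory (Proposition 2.4) then identifies this ideal with $\underline J$ and yields the explicit generators at the same time. No classification of stabilizers is needed.

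**Remark.** The abstract and introduction of [BGS] also call $\underline J$ the smallest Mackey ideal for which Theorem B holds. That assertion is not among the theorems proved in the body of [BGS]. Read literally it is false, even among ideals containing $\underline I_{\mathrm{Tr}}$ (Examples 4.1 and 4.2). We prove two replacements. First, $\underline J$ is exactly the smallest Mackey ideal modulo which restriction to the diagonal commutes with transfers (Proposition 4.3). Second, it is the smallest for $P_m$ itself up to bounded torsion (Proposition 4.4).

### 1.1. Conventions

- $G$ is a finite group, $m\ge1$, and $W=G\times\Sigma_m$. The notation $K<S$ means that $K$ is a proper subgroup.
- $W$ acts on $\underline m=\{1,\dots,m\}$ through $\Sigma_m$. A subgroup of $\Sigma_m$ is *transitive* if it acts transitively on $\underline m$.
- $G$-sets and $W$-sets are finite. A $G$-set is regarded as a $W$-set with trivial $\Sigma_m$-action.
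- For a $G$-set $A$, we view $A^m$ as the $W$-set of functions $a\colon\underline m\to A$. Thus $(g,\sigma)$ fixes $a$ if and only if $a(\sigma i)=g\,a(i)$ for all $i$. We write $\Delta\colon A\to A^m$ for the diagonal.

### 1.2. Organization

Section 2 contains the group theory. Theorem A is proved in Section 3.2 and the algebraic part of Theorem B in Section 3.3. Sections 3.4 and 3.5 check its hypothesis for the two kinds of ring spectra. Section 4 concerns minimality and is not used in the proofs of Theorems A and B.

### 1.3. Acknowledgments

The statements of Theorems A and B, the definitions of $\underline J$ and of a total power operation, and the constructions in Sections 3.4 and 3.5 are due to [BGS]. So is the splitting of a fiber power into its diagonal and the complement, which gives formula (3.5).

Ideals of transfers from a family of subgroups are a standard tool in the induction theory of Green [Gr] and Dress [D]. For trivial $G$, our family is the familiar one of intransitive subgroups of $\Sigma_m$; see for instance [GL, Appendix A]. The principle that only the diagonal survives such a quotient also underlies the calculation of the geometric fixed points of a norm in [HHR]. Subsets of powers of $G$-sets are studied, for a different purpose, in [CDM+].

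## 2. Negligible sets

In this section we introduce the $W$-sets whose transfers will be killed and compare them with the $W$-sets used in [BGS].

### 2.1. Stabilizers in $\Sigma_m$

**Definition 2.1.** A $W$-set $T$ is *negligible* if $\mathrm{Stab}_{\Sigma_m}(t)$ is intransitive for every $t\in T$.

Let $\Omega$ be the $W$-set of nonempty proper subsets of $\underline m$, so that
$$\Omega\cong\coprod_{i+j=m,\ i,j>0}\Sigma_m/(\Sigma_i\times\Sigma_j).$$
For a map of $G$-sets $f\colon B\to A$, let $Z(f)\subseteq B^m$ be the $W$-set of nonconstant tuples whose entries all lie in one fiber of $f$. It comes with a projection $Z(f)\to A$. For $H\le L\le G$, we write $Z^{L,H}=Z(G/H\to G/L)$.

**Lemma 2.2.** *The sets $\Omega$ and $Z(f)$ are negligible. A disjoint union of negligible sets is negligible, and so is any $W$-set that maps to a negligible set.*

*Proof.* A transitive group preserves no nonempty proper subset and fixes no nonconstant tuple. The claim about unions is immediate. For the last claim, the stabilizer of a point is contained in the stabilizer of its image. ∎

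### 2.2. Negligible orbits

**Notation 2.3.** Let $K<S\le L\le G$, and suppose that $m=nq$ with $n=[S:K]$. Choose a function $b\colon\underline m\to S/K$ whose fibers all have size $q$, and put
$$\Lambda_{S/K}=\{(s,\sigma)\in S\times\Sigma_m \mid b(\sigma i)=s\,b(i)\text{ for all }i\}.$$
The condition says that $\sigma$ permutes the $n$ fibers of $b$ as $s$ permutes $S/K$. So this is the group $(\Sigma_q)^n\rtimes\Gamma(a_{S/K})$ of Theorem A. Changing $b$ conjugates it by an element of $\Sigma_m$, which does not change the isomorphism class of $W/\Lambda_{S/K}$ over $G/L$.

Viewed in $(G/K)^m$, the tuple $b$ is nonconstant, lies over $eL$, and is fixed by $\Lambda_{S/K}$. It therefore gives a map
$$W/\Lambda_{S/K}\longrightarrow Z^{L,K}\qquad\text{over }G/L.$$

**Proposition 2.4.** *Every map $T\to G/L$ from a negligible $W$-orbit factors through the projection $G/L\times\Omega\to G/L$ or through one of the projections $W/\Lambda_{S/K}\to G/L$.*

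*Proof.* Choose $t\in T$ over $eL$. Let $\Lambda\le L\times\Sigma_m$ be its stabilizer, let $\Lambda_0=\Lambda\cap\Sigma_m$, and let $S\cong\Lambda/\Lambda_0$ be the image of $\Lambda$ in $L$.

If $\Lambda$ preserves some $U\in\Omega$, then $t\mapsto(eL,U)$ gives a factorization of the first kind.

Otherwise $\Lambda$ acts transitively on $\underline m$. It then permutes the orbits of its normal subgroup $\Lambda_0$ transitively. These orbits therefore have equal size and form a transitive $S$-set $S/K$. There is more than one of them because $T$ is negligible, so $K<S$. The quotient map $b\colon\underline m\to S/K$ is $\Lambda$-equivariant, which says that $\Lambda\le\Lambda_{S/K}$. This gives a factorization of the second kind. ∎

## 3. Power operations and Green functors

We first recall the axioms that we use. We then prove Theorems A and B for Green functors, and finally turn to ring spectra.

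### 3.1. Reminder on Green functors

A *$W$-Green functor* $\underline R$ assigns a commutative ring $\underline R(Y)$ to each $W$-set $Y$. To each map $f\colon Y\to Y'$ it functorially assigns a ring map $f^*\colon\underline R(Y')\to\underline R(Y)$ and an additive map $\mathrm{Tr}_f\colon\underline R(Y)\to\underline R(Y')$. These satisfy three axioms.

- *Additivity.* Restriction to the summands is an isomorphism $\underline R(Y\amalg Y')\cong\underline R(Y)\times\underline R(Y')$. Its inverse is the sum of the two transfers.
- *Double coset formula.* If $f'$ is the pullback of $f$ along $h$, and $h'$ is the pullback of $h$ along $f$, then $h^*\mathrm{Tr}_f=\mathrm{Tr}_{f'}(h')^*$.
- *Frobenius reciprocity.* $\mathrm{Tr}_f(x)\cdot y=\mathrm{Tr}_f(x\cdot f^*y)$.

The same definition applies to $G$. A *Mackey ideal* is a system of ideals closed under restrictions and transfers, and the quotient by it is again a Green functor. By additivity, a map of Green functors amounts to ring maps on orbits that commute with restrictions and transfers along maps of orbits.

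### 3.2. The ideal $\underline J$

Fix a $W$-Green functor $\underline R$.

**Definition 3.1** ([BGS, §3.2])**.** Let $\underline I_{\mathrm{Tr}}(G/L)\subseteq\underline R{\uparrow}(G/L)$ be the image of the transfer along $G/L\times\Omega\to G/L$. Let $\underline J(G/L)$ be the ideal generated by $\underline I_{\mathrm{Tr}}(G/L)$ and the images of the transfers along $Z^{L,H}\to G/L$ for all $H\le L$.

For any $W$-set $Y$, define
$$\underline N(Y)=\{\mathrm{Tr}_\pi(x)\mid \pi\colon T\to Y,\ T\text{ negligible},\ x\in\underline R(T)\}.$$

**Lemma 3.2.** *$\underline N$ is a Mackey ideal of $\underline R$.*

*Proof.* It is closed under sums because disjoint unions of negligible sets are negligible. It is closed under multiplication by $\underline R(Y)$ by Frobenius reciprocity, and under transfers by functoriality. It is closed under restrictions by the double coset formula, because any pullback of $T$ maps to $T$ and is therefore negligible. ∎

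Theorem A follows from this lemma and the next result.

**Theorem 3.3.** *Let $J'\subseteq \underline R(G/L)$ be the sum of $\underline I_{\mathrm{Tr}}(G/L)$ and the images of the transfers along the maps $W/\Lambda_{S/K}\to G/L$. Then $\underline J(G/L)=\underline N(G/L)=J'$.*

*Proof.* We have
$$\underline J(G/L)\subseteq\underline N(G/L)\subseteq J'\subseteq\underline J(G/L).$$
The first inclusion holds because $G/L\times\Omega$ and $Z^{L,H}$ are negligible and $\underline N(G/L)$ is an ideal. The second is Proposition 2.4, applied to each orbit of a negligible set. The third comes from the map $W/\Lambda_{S/K}\to Z^{L,K}$ of Notation 2.3. ∎

If $m=p$ is prime, then $n=p$ and $q=1$. The groups $\Lambda_{S/K}$ are then the graphs of the homomorphisms $S\to\Sigma_p$ whose image is transitive, or equivalently contains a $p$-cycle. If $m$ is prime to $|G|$, there are no groups $\Lambda_{S/K}$, and so $\underline J=\underline I_{\mathrm{Tr}}$.

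### 3.3. Power operations on Green functors

**Definition 3.4.** An *$m$th total power operation* on $\underline R$ consists of functions $\mathbb P_m\colon\underline R{\downarrow}(A)\to\underline R(A^m)$, one for each $G$-orbit $A$, with the following properties.

1. $\mathbb P_m(1)=1$ and $\mathbb P_m(xy)=\mathbb P_m(x)\,\mathbb P_m(y)$.
2. $\mathbb P_m f^*=(f^m)^*\,\mathbb P_m$ for every map of orbits $f$.
3. $\mathbb P_m\mathrm{Tr}_f=\mathrm{Tr}_{f^m}\mathbb P_m$ for every map of orbits $f$.
4. $\mathbb P_m(x+y)-\mathbb P_m(x)-\mathbb P_m(y)$ is a transfer along $A^m\times\Omega\to A^m$.

The associated *power operation* is $P_m=\Delta^*\mathbb P_m\colon\underline R{\downarrow}(A)\to\underline R{\uparrow}(A)$.

The definition in [BGS, §3.3] asks for such functions on all $G$-sets. It gives ours on restriction to orbits.

Let $f\colon B\to A$ be any map of $G$-sets. The pullback of $f^m\colon B^m\to A^m$ along $\Delta\colon A\to A^m$ is the disjoint union of the diagonal $B$ and $Z(f)$. Write $\pi\colon Z(f)\to A$ for the projection. The double coset formula gives
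$$\Delta^*\mathrm{Tr}_{f^m}(y)=\mathrm{Tr}_f\Delta^*(y)+\mathrm{Tr}_\pi\big(y|_{Z(f)}\big)\qquad\text{for }y\in\underline R(B^m).\tag{3.5}$$

**Theorem 3.6.** *If $\underline R$ has an $m$th total power operation, then $P_m/\underline J\colon\underline R{\downarrow}\to\underline R{\uparrow}/\underline J$ is a map of $G$-Green functors.*

*Proof.* By Theorem 3.3, we may work modulo the Mackey ideal $\underline N$. By (1) and (2), $P_m$ preserves the unit, products, and restrictions. The difference in (4) lies in $\underline N(A^m)$, and $\Delta^*$ carries $\underline N(A^m)$ into $\underline N(A)$. So $P_m$ is additive modulo $\underline N$. Finally, apply (3) and then (3.5) with $y=\mathbb P_m(x)$. Since $Z(f)$ is negligible,
$$P_m\mathrm{Tr}_f(x)=\Delta^*\mathrm{Tr}_{f^m}\mathbb P_m(x)\equiv\mathrm{Tr}_fP_m(x)\pmod{\underline N(A)}.\qquad∎$$

### 3.4. Power operations on $G$-spectra

For a genuine $G$-spectrum $Y$, write $D_mY=Y^{\wedge m}_{h\Sigma_m}$, where $G$ acts trivially on $E\Sigma_m$. An *$H_\infty$-ring $G$-spectrum* $E$ has maps $\mu\colon D_kE\to E$, for $k\ge0$, that satisfy the relations of [BMMS, I.3.1] in the equivariant stable homotopy category. For a $G$-space $X$, the formula
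$$\underline R(T)=E^0(X\times T_{h\Sigma_m})$$
defines a $W$-Green functor with $\underline R{\downarrow}=\underline E^0(X)$ and $\underline R{\uparrow}=\underline E^0(X\times B\Sigma_m)$.

Its transfers are the usual ones for finite covers [LMS, Chapter IV], which may be described as follows. As a $G$-spectrum with $\Sigma_m$-action, $\Sigma^\infty T_+$ is self-dual under the pairing $T_+\wedge T_+\to S^0$ that detects the diagonal. The transfer along $T\to T'$ is obtained by dualizing this map and passing to homotopy orbits.

**Proposition 3.7.** *This Green functor has an $m$th total power operation. Hence*
$$P_m/\underline J\colon\underline E^0(X)\longrightarrow\underline E^0(X\times B\Sigma_m)/\underline J$$
*is a map of $G$-Green functors.*

*Proof.* For any $G$-set $A$ and any $x\in E^0(X\times A)$, let $\mathbb P_m(x)$ be the composite
$$\Sigma^\infty(X\times A^m_{h\Sigma_m})_+\longrightarrow D_m\Sigma^\infty(X\times A)_+\xrightarrow{D_mx}D_mE\xrightarrow{\mu}E,$$
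whose first map comes from the diagonal of $X$. The $H_\infty$ relations imply that the unit and product of $E$ commute with $\mu$. This gives (1), exactly as in [BMMS, VIII.1.1].

The construction is natural for all stable maps between the spectra $\Sigma^\infty A_+$, acting on the target through $D_m$. This gives (2). The functor $Y\mapsto Y^{\wedge m}$, with values in $G$-spectra with $\Sigma_m$-action, is symmetric monoidal and takes the pairing for $A$ to the pairing for $A^m$. It therefore takes the dual of $f$ to the dual of $f^m$, so naturality gives (3) as well.

These arguments apply to all maps of $G$-sets. For the fold map $\nabla\colon A\amalg A\to A$ they give $\mathbb P_m(x+y)=\mathrm{Tr}_{\nabla^m}\mathbb P_m(x,y)$. Now
$$(A\amalg A)^m\cong A^m\amalg A^m\amalg(A^m\times\Omega),$$
and by (2) the restrictions of $\mathbb P_m(x,y)$ to the first two summands are $\mathbb P_m(x)$ and $\mathbb P_m(y)$. Thus
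$$\mathbb P_m(x+y)=\mathbb P_m(x)+\mathbb P_m(y)+\mathrm{Tr}\big(\mathbb P_m(x,y)|_{A^m\times\Omega}\big),\tag{3.8}$$
which is (4). ∎

### 3.5. Power operations on global spectra

Let $E$ be a $G_\infty$-ring spectrum, and put $\underline R(T)=E^0_W(T)$. Stahlhauer [St, §2.1] shows that the groups $\pi_0^HE$ form a global power functor in the sense of [Sch, Definition 5.1.6]. We use the following part of that structure. There are maps $P^m\colon\pi_0^HE\to\pi_0^{H\wr\Sigma_m}E$ that preserve the unit and products. For homomorphisms $\alpha$ and subgroups $H\le L$, they satisfy
$$P^m\alpha^*=(\alpha\wr\Sigma_m)^*P^m,\qquad P^m\,\mathrm{Tr}_H^L=\mathrm{Tr}_{H\wr\Sigma_m}^{L\wr\Sigma_m}P^m,$$
$$P^m(x+y)=P^m(x)+P^m(y)+\sum_{i+j=m,\ i,j>0}\mathrm{Tr}_{H\wr(\Sigma_i\times\Sigma_j)}^{H\wr\Sigma_m}\big(P^i(x)\times P^j(y)\big).\tag{3.9}$$

**Proposition 3.10.** *This Green functor has an $m$th total power operation. Hence $P_m/\underline J$ is a map of $G$-Green functors.*

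*Proof.* Since $(G/H)^m\cong(G\wr\Sigma_m)/(H\wr\Sigma_m)$, we may read $P^m$ as a map $E^0_G(A)\to E^0_{G\wr\Sigma_m}(A^m)$ for each orbit $A$. In this notation, the relations above are (1)–(4) with $G\wr\Sigma_m$ in place of $W$. Define $\mathbb P_m$ by composing with restriction to the diagonal subgroup $W\le G\wr\Sigma_m$. This restriction is a ring map, and it commutes with restrictions and transfers along maps of $G\wr\Sigma_m$-sets. So $\mathbb P_m$ satisfies (1)–(4). ∎

This completes the proof of Theorem B.

## 4. Examples and minimality

Call a Mackey ideal $\underline I\subseteq\underline R{\uparrow}$ *sufficient* if $P_m/\underline I$ is a map of Green functors. In this section we exhibit sufficient ideals smaller than $\underline J$, and then prove the two minimality statements from the introduction.

### 4.1. Ordinary cohomology

Take $X$ to be a point and $E$ to be the Eilenberg–Mac Lane spectrum of a $G$-Green functor $\underline M$. Restriction to a point of $B\Sigma_m$ identifies $\underline R{\uparrow}$ with $\underline M$ and $P_m$ with $x\mapsto x^m$. The transfer from $\Sigma_i\times\Sigma_j$ becomes multiplication by $\binom mi$.

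**Example 4.1.** Let $G$ be trivial, $\underline M=\mathbb Z$, and $m=3$. Then $\underline J=(3)$. Since $x^3\equiv x\pmod 6$, the smaller ideal $(6)$ is sufficient.

**Example 4.2.** Let $G=C_2$, $m=2$, and $k=\mathbb F_2[t]/(t^2)$. Let $\underline M(G/e)=k$, with trivial action, and let $\underline M(G/G)$ be the square-zero extension $\mathbb F_2\oplus k$ of $\mathbb F_2$. The maps $\mathrm{Res}(\lambda,x)=\lambda$ and $\mathrm{Tr}(x)=(0,x)$ make $\underline M$ a Green functor.

Here $\underline I_{\mathrm{Tr}}=0$, and squaring is a ring map that commutes with restriction. We have $\mathrm{Tr}(x)^2=0$ and $\mathrm{Tr}(x^2)\in\{0,\mathrm{Tr}(1)\}$. So the Mackey ideal with $\underline I(G/e)=0$ and $\underline I(G/G)=\{0,\mathrm{Tr}(1)\}$ is sufficient and contains $\underline I_{\mathrm{Tr}}$.

On the other hand, $Z^{G,e}$ consists of two points, which are exchanged both by $G$ and by $\Sigma_2$. Its homotopy orbit space is $EG$, so $\underline R(Z^{G,e})=k^G=k$. The fiber of the cover $EG\to B\Sigma_2$ is $G/e$, so the transfer along it is $\mathrm{Tr}\colon k\to\underline M(G/G)$. Thus $\underline J(G/G)=\mathrm{Tr}(k)$, which is strictly larger than $\underline I(G/G)$.

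### 4.2. Two forms of minimality

In these examples, $\mathbb P_m$ takes too few values to detect all of $\underline J$. If all classes on $B^m$ are allowed, then $\underline J$ is forced.

**Proposition 4.3.** *Let $\underline R$ be any $W$-Green functor. Then $\underline J$ is the smallest Mackey ideal $\underline I\subseteq\underline R{\uparrow}$ such that*
$$\Delta^*\mathrm{Tr}_{f^m}\equiv\mathrm{Tr}_f\Delta^*\pmod{\underline I(A)}$$
*for every surjection of $G$-sets $f\colon B\to A$.*

*Proof.* Restriction $\underline R(B^m)\to\underline R(Z(f))$ is surjective, because $Z(f)$ is a summand of $B^m$. By (3.5), the condition therefore says that $\underline I(A)$ contains all transfers from $Z(f)$. The ideal $\underline J$ has this property by Lemma 2.2 and Theorem 3.3. Conversely, the maps $G/H\to G/L$ give the sets $Z^{L,H}$, and the fold map of $G/L$ gives $Z(\nabla)\cong G/L\times\Omega$. So any such $\underline I$ contains $\underline J$. ∎

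**Proposition 4.4.** *There is a positive integer $c$, depending only on $G$ and $m$, with the following property. If $\underline R$ has an $m$th total power operation and $\underline I$ is a sufficient Mackey ideal containing $\underline I_{\mathrm{Tr}}$, then $c\,\underline J\subseteq\underline I$. For the Green functors of Sections 3.4 and 3.5, the assumption $\underline I\supseteq\underline I_{\mathrm{Tr}}$ may be dropped.*

*Proof.* Fix $L\le G$ and consider
$$\pi\colon Y=(G/L\times\Omega)\amalg\coprod_{H\le L}Z^{L,H}\longrightarrow G/L.$$
The image of $\mathrm{Tr}_\pi$ is $\underline J(G/L)$. Let $d$ be the size of the fibers of $\pi$, and put $z=\mathrm{Tr}_\pi(1)$.

We first check that $z\in\underline I(G/L)$. By (3.5), the contribution of $Z^{L,H}$ is $P_m\mathrm{Tr}_f(1)-\mathrm{Tr}_fP_m(1)$, where $f\colon G/H\to G/L$ is the projection. This lies in $\underline I(G/L)$. The contribution of $G/L\times\Omega$ lies in $\underline I_{\mathrm{Tr}}(G/L)$. In the cases of Sections 3.4 and 3.5 it equals $P_m(1+1)-2$, by (3.8) or (3.9), and so it lies in every sufficient ideal.

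Sending $h\colon T\to Y$ to $\mathrm{Tr}_h(1)$ defines a ring map from the Burnside ring of $W$-sets over $Y$ to $\underline R(Y)$. It takes the class $u$ of $Y\times_{G/L}Y\to Y$ to $\pi^*z$. By Burnside's theorem, an element of this Burnside ring is determined by its marks. These are the ring maps that count the points in the fiber over some $y\in Y$ that are fixed by a given subgroup of $\mathrm{Stab}_W(y)$. Every mark of $u$ lies between $1$ and $d$, because the point $(y,y)$ is always fixed. Hence $\prod_{i=1}^d(i-u)=0$.

It follows that $w=\prod_{i=1}^d(i-z)$ satisfies $\pi^*w=0$. By Frobenius reciprocity, $w$ annihilates $\underline J(G/L)$. Since $w\equiv d!$ modulo $\underline I(G/L)$, we obtain $d!\,\underline J(G/L)\subseteq\underline I(G/L)$. Take $c$ to be the largest of the numbers $d!$ as $L$ varies. ∎

In particular, when $E$ is rational, $\underline J$ is the smallest sufficient Mackey ideal, as asserted in [BGS].
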